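# A short proof of the energy expansion for the dilute Bose gas in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agerskov, Reuvers and Solovej proved that a dilute one-dimensional Bose gas with density $\rho$ and scattering length $a$ has ground state energy $\frac{\pi^2}{3}\rho^2(1+2\rho a+\dots)$ per particle. We give a short, self-contained proof for all of their potentials, with smaller error terms. For the lower bound we freeze the particles that have a close neighbour and use them as walls for the others, so no division into boxes is needed. For the upper bound, a monotonicity property of the Fermi determinant bounds the kinetic energy of the trial state by a one-variable integral, with no error term.

## 1. Introduction

### Setting

Let $v\ge0$ be an even Borel measure on $\mathbb R$. It may be infinite, so hard cores are allowed. For $\Psi\in H^1((0,L)^N)$ put
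$$\mathcal E(\Psi)=\int|\nabla\Psi|^2+\sum_{i<j}\int v(x_i-x_j)|\Psi|^2 .$$
On a hyperplane $x_i-x_j=s$, let $d\sigma$ be Lebesgue measure in the variables other than $x_i$. This is surface measure divided by $\sqrt2$. Let $w$ be the restriction of $v$ to $[0,\infty)$, with the atom at $0$ halved. As in [1], the potential term means
$$\int_{[0,\infty)} p_\Psi\,dw,\qquad p_\Psi(s)=\sum_{i\ne j}\int_{x_i-x_j=s}|\Psi|^2\,d\sigma .$$

Let $E^{\rm Neu}$ and $E^{\rm Dir}$ be the infima of $\mathcal E$ over normalized symmetric functions in $H^1$ and in $H^1_0$. The infimum $E(N,L)$ of $\mathcal E$ under any other boundary condition lies between them. We write $\rho=N/L$ and $e_F=\pi^2\rho^2/3$.

For $R>0$, the scattering length $a_R\in[-\infty,R]$ of $\mathbf 1_{[-R,R]}v$ is defined by
$$\frac{2}{R-a_R}=\inf_{\varphi\in H^1(0,R),\ \varphi(R)=1}q_R(\varphi),\qquad q_R(\varphi)=2\int_0^R\varphi'^2+\int_{[0,R]}\varphi^2\,dw .$$
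The scattering length of $v$ is $a=\lim_{R\to\infty}a_R$; the limit exists by Lemma 1. These are the definitions of [1], written on the half-line. Finally, put $\tau(R)=\int_{(R,\infty)}s^2\,dv(s)$.

### Known results

**Theorem A** (Agerskov–Reuvers–Solovej [1]). *Assume $\int_b^\infty s^{6+\epsilon}dv<\infty$ for some $b\ge0$ and $\epsilon>0$. Let $\varepsilon_v=\max(\varepsilon^u,\varepsilon^l)$, where*
$$\varepsilon^u=\min_{(\rho|a|)^{4/5}\le\rho b\le1/16}\Big((\rho b)^{1/2}b+\int_b^\infty (s^2+\rho^{-2})\,dv\Big),\qquad \varepsilon^l=\min_{b\ge|a|}\Big((\rho b)^{1/5}b+\int_b^\infty s^2\,dv\Big).$$
*If $\rho|a|$ and $\rho\varepsilon_v$ are sufficiently small, then*
$$E(N,L)=Ne_F\big(1+2\rho a+O(\rho\varepsilon_v+N^{-2/3})\big).$$

The lower bound in [1] discards all configurations containing a close pair. It then uses the Bethe ansatz solution of the Lieb–Liniger model [6], a comparison of boundary conditions, an a priori bound on the discarded norm, and a grand canonical division into boxes. The upper bound splits the energy correction of a trial state into seven terms. These are estimated with Dirichlet kernel bounds and nine bounds on reduced density matrices and their derivatives.

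The same authors extend their method to fermions with spin in [2], with relative error $O((\rho R)^{6/5}+N^{-1})$, where $R$ bounds the range and the scattering lengths. They still remove the regions where neighbours are close, but make two simplifications [2, §2.2]. They replace the exact Lieb–Liniger solution by a simpler bound, and they keep part of the energy to pay for the removed regions. Both features also appear below, and I claim no priority for them.

For spinless fermions and a class of compactly supported potentials, Lauritsen and Seiringer [5] prove the upper bound by a cluster expansion. Their relative error $O((\rho a)^{22/13})$ is smaller than ours in that case.

### What is new

**Theorem 1.** *There are universal constants $c,C>0$ with the following property. If $N\ge1$ and $R>0$ satisfy*
$$2|a|+4\tau(R)\le R\le c/\rho, \tag{1}$$
*then*
$$\frac{E^{\rm Neu}}{Ne_F}\ge(1-\rho a)^{-2}-C\Big((\rho R)^3+\rho\tau(R)+\frac1N\Big), \tag{2}$$
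$$\frac{E^{\rm Dir}}{Ne_F}\le1+2\rho a+C\Big((\rho R)^2+\frac{\rho a^2}{R}+\rho\tau(R)+\frac1N\Big). \tag{3}$$

*Theorem 1 implies Theorem A.* Let $b$ realize $\varepsilon^u$. Then $b\ge|a|$ and $(\rho b)^{3/2}+\rho\tau(b)\le\rho\varepsilon_v$. So (1) holds for $R$ slightly larger than $2b+4\tau(b)$. Since $(\rho a)^2\le(\rho b)^{5/2}$, we have $\rho a^2/R\le(\rho b)^{3/2}$. Letting $R\downarrow2b+4\tau(b)$, both errors in Theorem 1 become $O(\rho\varepsilon_v+N^{-1})$. Finally, $(1-\rho a)^{-2}\ge1+2\rho a$. ∎

The proof has two new steps.

- **Lower bound.** No configuration is discarded. We condition on the particles that have a close neighbour. Each of them lowers the bound for the remaining particles by $O(\rho^2)$, but itself carries energy of order $R^{-2}$. This treats all $N$ at once, without boxes or a chemical potential.
- **Upper bound.** We keep the trial state and the gluing of [1]. For free fermions, the density of the smallest gap at $s$, divided by $s^2$, is nonincreasing. This fact and one integration by parts replace all the estimates on derivatives of density matrices.

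Theorem 1 also gives more than Theorem A. For fixed $v$ with finite $a$, the choice $R=\rho^{-1/3}$ gives the expansion with error $o(\rho)+O(1/N)$ whenever the tail of $v$ has a finite second moment. For compactly supported $v$, (2) proves the lower bound in the conjectured second-order expansion $1+2\rho a+3(\rho a)^2$ [1, §1.5]. The matching second-order upper bound is not proved here.

The classical tools used are Dyson's replacement of a potential by a boundary term [3, 7], Girardeau's description of hard rods by free fermions [4], and Jacobi's ground state substitution. Below, $C$ denotes universal constants and $c$ is taken sufficiently small.

## 2. Preliminaries

By definition, if $a_R>-\infty$ and $q_R(\varphi)<\infty$, then
$$\varphi(R)^2\le\tfrac12(R-a_R)\,q_R(\varphi). \tag{4}$$

**Lemma 1.** *The function $R\mapsto a_R$ is nondecreasing. Under (1),*
$$a-2\tau(R)\le a_R\le a,\qquad\text{and hence}\quad |a_R|\le R/2 .$$
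*Moreover, there is a nondecreasing $f\ge0$ with $f(R)=R$ and $q_R(f)=2R^2/(R-a_R)$.*

*Proof.* Let $S>R$. Combining (4) with $|\varphi(S)-\varphi(R)|^2\le(S-R)\int_R^S\varphi'^2$ by Cauchy–Schwarz gives $\varphi(S)^2\le\frac12(S-a_R)q_S(\varphi)$. Thus $a_S\ge a_R$.

Now assume (1). Then $a_R\le a\le R/2$, so the infimum defining $a_R$ is finite. A minimizing sequence has a subsequence converging uniformly and weakly in $H^1$. By Fatou's lemma the limit $\varphi$ is a minimizer. Replacing it by $s\mapsto\min_{[s,R]}|\varphi|$ increases neither $|\varphi|$ nor $|\varphi'|$. Multiplying by $R$ gives $f$.

Put $d=\max(a_R,-R)$. Let $\varphi=(R-d)f/R$ on $[0,R]$, and $\varphi(s)=s-d\le2s$ for $s\ge R$. Then $q_R(\varphi)\le2(R-d)$, so for large $S$
$$2(S-d)+4\tau(R)\ge q_S(\varphi)\ge\frac{2(S-d)^2}{S-a_S}\ge2(S-d)+2(a_S-d).$$
Letting $S\to\infty$ gives $d\ge a-2\tau(R)\ge-R/2$. In particular $d=a_R$. ∎

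Next consider $n$ particles in $(0,\ell)$. For $1\le k<n$ and $s\ge0$ put
$$g_k=x_{k+1}-x_k,\qquad D_k=\tfrac12(\partial_{k+1}-\partial_k),\qquad G_s=\{x\in(0,\ell)^n:\ g_k>s\text{ for all }k\}.$$
Thus $D_kg_k=1$. Let $F_{k,s}$ be the face of the simplex $G_s$ on which $g_k=s$.

Suppose $U$ is smooth on $\overline{G_s}$, solves $-\Delta U=\lambda U$, and satisfies Dirichlet or Neumann conditions at $x_1=0$ and $x_n=\ell$. For real $\chi\in H^1(G_s)$ we have $|\nabla(\chi U)|^2=U^2|\nabla\chi|^2+\nabla U\cdot\nabla(\chi^2U)$. Integration by parts gives
$$\int_{G_s}\big(|\nabla(\chi U)|^2-\lambda\chi^2U^2\big)=\int_{G_s}U^2|\nabla\chi|^2-2\sum_k\int_{F_{k,s}}\chi^2\,U D_kU\,d\sigma. \tag{5}$$

Let $\Phi$ be the modulus of the normalized Slater determinant of the $n$ lowest Dirichlet, or the $n$ lowest Neumann, eigenfunctions on $(0,\ell)$. It solves $-\Delta\Phi=\lambda\Phi$ on $G_0$, where respectively
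$$\lambda=\frac{\pi^2}{\ell^2}\sum_{j=1}^nj^2\qquad\text{or}\qquad\lambda=\frac{\pi^2}{\ell^2}\sum_{j=0}^{n-1}j^2\ge\frac{\pi^2(n-1)^3}{3\ell^2}.$$

**Lemma 2.** *On $\overline{G_0}$ we have $\Phi=g_kQ_k$, where $Q_k$ is smooth on $\mathbb R^n$, invariant under $x_k\leftrightarrow x_{k+1}$, and satisfies $D_kQ_k\le0$ on $\overline{G_0}$. In the Neumann case, $\Phi>0$ on $\overline{G_s}$ for $s>0$.*

*Proof.* Scale to $\ell=\pi$. Both $\cos jx$ and $\sin((j+1)x)/\sin x$ are polynomials of degree $j$ in $\cos x$. Vandermonde's formula therefore gives, on $\overline{G_0}$,
$$\Phi=\text{const}\cdot\prod_i(\sin x_i)^\theta\prod_{i<j}\sin\frac{x_j-x_i}2\,\sin\frac{x_j+x_i}2,$$
with $\theta=1$ for Dirichlet and $\theta=0$ for Neumann. This shows the positivity claim.

To obtain $Q_k$, replace the factor $\sin(g_k/2)$ by $\sin(g_k/2)/g_k$. The result is smooth and invariant under the exchange. Now $\sin t$ is log-concave on $(0,\pi)$, and $(\sin t)/t$ is log-concave on $(-\pi,\pi)$. So $Q_k$ is log-concave on the segment joining any $x\in G_0$ to its image under the exchange. On that segment it is an even function of $g_k$, hence nonincreasing for $g_k\ge0$. ∎

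**Lemma 3.** *Let $m=n-1$, $\ell>mR$, $h>0$ and $d=R-h$. For real $\psi\in H^1(G_R)$,*
$$\int_{G_R}|\nabla\psi|^2+\frac2h\sum_k\int_{F_{k,R}}\psi^2\,d\sigma\ \ge\ \frac{\pi^2}3\,\frac{m^3}{(\ell-md)^2}\int_{G_R}\psi^2 .$$

*Proof.* Let $\Phi$ be the Neumann function for the length $\ell-md$. Put $U(x)=\Phi(y)$ with $y_k=x_k-(k-1)d$. On $\overline{G_R}$ the gaps of $y$ are at least $h$, so $U>0$. On $F_{k,R}$, Lemma 2 gives $D_kU/U=1/h+D_kQ_k/Q_k\le1/h$. Apply (5) with $\chi=\psi/U$. ∎

## 3. The lower bound

Let $\Psi\in H^1((0,L)^N)$ be normalized and of finite energy. Replacing $\Psi$ by $|\Psi|$, we may assume it is real. Put $r_i=\min_{j\ne i}|x_i-x_j|$. Call particle $i$ *crowded* if $r_i<R$ and *isolated* if $r_i>R$. Let $K(x)$ be the number of crowded particles.

### Step 1. The energy of crowded particles

Fix $i$, freeze the other particles at distinct positions, and write $\varphi(t)$ for $\Psi$ as a function of $t=x_i$. For $j\neq i$ put
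$$I_j=(0,L)\cap[x_j-R,x_j+R],\qquad V_j=\tfrac12\int\varphi(t)^2v(t-x_j)\,dt .$$
Let $I=\bigcup_jI_j$ and $A=\int_I\varphi'^2+\sum_jV_j$. We claim that
$$\sum_{t:\ r_i=R}\varphi(t)^2\le(R-a_R)A,\qquad\int_I\varphi^2\le28R^2A. \tag{6}$$

For the first inequality, join each such $t$ to a nearest $x_j$. These segments have length $R$ and disjoint interiors. Apply (4) on each and add. Two segments ending at the same $x_j$ each use half of the atom of $v$ at $0$.

For the second, let $A_j=\int_{I_j}\varphi'^2+V_j$. Since $L>2R$, one of the points $x_j\pm R$ lies in $(0,L)$, and there $\varphi^2\le\frac32RA_j$ by (4). The oscillation of $\varphi$ on $I_j$ is at most $(2RA_j)^{1/2}$. Hence $\varphi^2\le7RA_j$ on $I_j$, and $\int_{I_j}\varphi^2\le14R^2A_j$. Sum over a minimal subfamily of the $I_j$ covering $I$. No point lies in three of its intervals, so (6) follows.

Set
$$\eta=28\cdot132\,(\rho R)^2\le\tfrac12,\qquad h=\frac{R-a_R}{1-\eta}\le3R,\qquad d=R-h=a_R-\eta h .$$
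Apply the first inequality of (6) to $(1-\eta)A$ and the second to $\eta A$. Integrating over the frozen variables and summing over $i$ gives
$$\mathcal E(\Psi)\ge\sum_i\Big(\int_{r_i>R}|\partial_i\Psi|^2+\frac1h\int_{r_i=R}\Psi^2\,d\sigma\Big)+132\rho^2\int K\Psi^2. \tag{7}$$

The interchange of integrals is valid even if $v$ is not $\sigma$-finite. Let $Z$ be the set of $s$ with $\int_{x_i-x_j=s}\Psi^2d\sigma=0$. Finite energy makes $v$ $\sigma$-finite off $Z$, so Tonelli's theorem applies there. The set $Z$ contributes nothing, because almost every $\varphi$ vanishes on $(x_j+Z)\cap(0,L)$. To see this, use a countable dense subset of $Z$ and the continuity of $\varphi$.

### Step 2. Crowded particles as walls

Split the configuration space according to the order of the particles and the set of crowded particles. Then freeze the positions of the crowded ones.

The isolated particles form maximal *runs* of consecutive particles. Suppose run $\alpha$ has $m_\alpha+1$ particles. Let $J_\alpha$ be the interval that starts at distance $R$ after the preceding crowded particle and ends at distance $R$ before the next one. If there is no crowded particle on one side, use the endpoint $0$ or $L$. The intervals $J_\alpha$ are disjoint; call their lengths $\ell_\alpha$.

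Any particle closer than $R$ to another is itself crowded. Therefore each run ranges, independently of the others, over all ordered configurations in $J_\alpha$ with gaps larger than $R$. This is the simplex of Lemma 3.

On a face where two consecutive particles $i,j$ of a run are at distance $R$, we have $r_i=r_j=R$. That face therefore has weight $2/h$ in (7). Up to null sets, a point of such a face determines the order, the pair and the crowded set, so no boundary term is used twice. Drop the remaining boundary terms and apply Lemma 3 to each run:
$$\mathcal E(\Psi)\ge\int\Big(\frac{\pi^2}3\sum_\alpha\frac{m_\alpha^3}{(\ell_\alpha-m_\alpha d)^2}+132\rho^2K\Big)\Psi^2. \tag{8}$$

### Step 3. A pointwise bound

Let $m=\sum_\alpha m_\alpha$. Since $\sum_\alpha\ell_\alpha\le L$, Hölder's inequality gives
$$\frac{\pi^2}3\sum_\alpha\frac{m_\alpha^3}{(\ell_\alpha-m_\alpha d)^2}\ge T(m):=\frac{\pi^2}3\frac{m^3}{(L-md)^2}.$$
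The number $m$ counts the gaps with both ends isolated. Each crowded particle touches at most two of the $N-1$ gaps, so $0\le N-m\le1+2K$.

Also $\rho|d|\le2\rho R\le\frac12$, which gives $T'\le\frac{20\pi^2}3\rho^2\le66\rho^2$ on $[0,N]$. Thus $T(m)\ge T(N)-66\rho^2(1+2K)$. The terms containing $K$ cancel in (8), leaving
$$\mathcal E(\Psi)\ge Ne_F(1-\rho d)^{-2}-66\rho^2 .$$
By Lemma 1, $0\le a-d\le2\tau(R)+C\rho^2R^3$. This proves (2). ∎

## 4. The upper bound

We first build a state of $n$ particles in $(0,\ell)$, where
$$1\le n\le(\rho R)^{-2},\qquad\ell=n/\rho-R .$$
Note that $n(\rho R)^3\le c$ and $n^2\rho^6R^4\le\rho^2$. Let $\Phi$ be the Dirichlet function of Section 2, so that $\lambda=e_F(n+O(1))$.

Let $r=\min_{i<j}|x_i-x_j|$. Take $f$ from Lemma 1 and extend it by $f(s)=s$ for $s\ge R$. Following [1], put
$$\Psi=\Phi\,\frac{f(r)}r .$$
On $\overline{G_0}$ this equals $\min_kf(g_k)\cdot\max_kQ_k$. So $\Psi$ is continuous, symmetric and in $H_0^1$. For $n=1$ take $\Psi=\Phi$; the conclusions (13) and (16) below are then immediate, so assume $n\ge2$.

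### Step 1. Free correlations

Let $u=(\phi_1,\dots,\phi_n)$ with $\phi_j(x)=\sqrt{2/\ell}\,\sin(\pi jx/\ell)$. Then $|u|^2\le C\rho$ and $|u'|^2\le C\rho^3$. The $k$-particle density of a Slater determinant is the Gram determinant
$$\gamma_k(x_1,\dots,x_k):=\frac{n!}{(n-k)!}\int\Phi^2\,dx_{k+1}\cdots dx_n=\det[u(x_i)\cdot u(x_j)]_{i,j\le k},$$
with $\gamma_k=0$ for $k>n$. It equals the product of the squared distances from each $u(x_i)$ to the span of the preceding vectors. Hence
$$\gamma_k\le(C\rho)^k\prod_{i=2}^k\min\Big(1,\ \rho^2\min_{j<i}|x_i-x_j|^2\Big). \tag{9}$$
Put $z_{kl}=|x_k-x_l|^{-2}\,\mathbf 1(|x_k-x_l|<R)$ and
$$Y(s)=\sum_{i\ne j}\int_{x_i-x_j=s}\Phi^2\sum_{\{k,l\}\ne\{i,j\}}z_{kl}\,d\sigma .$$
Using (9) for two, three and four particles gives
$$p_\Phi(s)\le Cn\rho^3s^2,\qquad Y(s)\le C(\rho^7\ell+\rho^8\ell^2)Rs^2\le Cn^2\rho^6Rs^2. \tag{10}$$

### Step 2. The smallest gap

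Under the probability measure $\Phi^2dx$, the variable $r$ has density $s^2\mu(s)$, where
$$\mu(s)=n!\sum_k\int_{F_{k,s}}Q_k^2\,d\sigma .$$
*The function $\mu$ is nonincreasing.* Indeed, let $t<s$, and move $x_k$ and $x_{k+1}$ towards each other by $(s-t)/2$ each. No other gap shrinks, so this translation maps $F_{k,s}$ into $F_{k,t}$. By Lemma 2 it does not decrease $Q_k$.

For $0<s\le R$, the difference $p_\Phi(s)-s^2\mu(s)$ comes from configurations in which another pair is closer than $s$. It therefore lies between $0$ and $s^2Y(s)$. Since $p_\Phi(s)=\int\gamma_2(x,x+s)\,dx$, Lagrange's identity gives
$$\mu_0:=\mu(0+)=\lim_{s\to0}\frac{p_\Phi(s)}{s^2}=\sum_{j<k}\int_0^\ell(\phi_j\phi_k'-\phi_k\phi_j')^2=\sum_{j<k}\frac{\pi^2(j^2+k^2)}{\ell^3}.$$
Thus
$$\mu(s)\le\mu_0=\frac{(n-1)\lambda}\ell=\rho e_F\,(n+O(1)). \tag{11}$$

### Step 3. Norm and density

Since $0\le f\le R$ on $[0,R]$,
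$$\big|\|\Psi\|^2-1\big|=\Big|\int_0^R\mu(s)\big(f(s)^2-s^2\big)ds\Big|\le\mu_0R^3\le Cn(\rho R)^3\le\tfrac12. \tag{12}$$
Also $\Psi^2\le\Phi^2(1+R^2\sum_{k<l}z_{kl})$. So by (9) the one-particle density satisfies
$$n\int\Psi^2\,dx_2\cdots dx_n\le C(\rho+\rho^4R^3+\rho^5\ell R^3)\le C\rho. \tag{13}$$

### Step 4. Kinetic energy

Let $\chi(s)=f(s)/s$. Apply (5) on $G_\delta$, for $0<\delta<R$, with $U=\Phi$ and the function $\chi(r)$. In this step only, the $O$ terms may depend on all parameters other than $\delta$.

Since $Q_k$ is smooth and even in $g_k$, we have $\Phi D_k\Phi=\delta Q_k^2+O(\delta^3)$ on $F_{k,\delta}$. Therefore
$$\int_{r>\delta}\big(|\nabla\Psi|^2-\lambda\Psi^2\big)=2\int_\delta^R\mu(s)\,s^2\chi'(s)^2\,ds-2\mu(\delta)\frac{f(\delta)^2}\delta+O(\delta).$$
Bound $\mu(s)$ by $\mu(\delta)$, and then use $s^2\chi'^2=f'^2-(f^2/s)'$. The terms $f(\delta)^2/\delta$ cancel exactly. Letting $\delta\to0$ gives
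$$\|\nabla\Psi\|^2-\lambda\|\Psi\|^2\le\mu_0\Big(2\int_0^Rf'^2-2R\Big). \tag{14}$$

### Step 5. Potential energy

Consider a configuration with $x_i-x_j=s>0$. If $r\ge\min(s,R)$, then $\Psi=\Phi f(s)/s$. Otherwise $r=|x_k-x_l|<\min(s,R)$ for another pair. In that case $\Psi^2\le f(\min(s,R))^2\,\Phi^2z_{kl}$, because $f$ is nondecreasing. By (10) and (11),
$$p_\Psi(s)\le f(s)^2\big(\mu(s)+Y(s)\big)\le f(s)^2\big(\mu_0+Cn^2\rho^6R^3\big)\qquad(0<s\le R),$$
$$p_\Psi(s)\le p_\Phi(s)+R^2Y(s)\le Cn\rho^3s^2\qquad(s>R).$$
The first bound extends to $s=0$ by continuity. Since $\int_{[0,R]}f^2dw\le q_R(f)\le4R$, we get
$$\int p_\Psi\,dw\le\mu_0\int_{[0,R]}f^2\,dw+C\rho^2+Cn\rho^3\tau(R). \tag{15}$$

Add (14) and (15). The coefficient of $\mu_0$ is
$$q_R(f)-2R\le\frac{2R^2}{R-a}-2R\le2a+\frac{4a^2}R .$$
By (12), division by $\|\Psi\|^2$ changes the term $2a\mu_0$ by at most $Cn^2\rho^6R^4\le C\rho^2$. Using (11), we conclude that
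$$\frac{\mathcal E(\Psi)}{\|\Psi\|^2}\le ne_F(1+2\rho a)+C\rho^2+Cn\rho^3\Big(\frac{a^2}R+\tau(R)\Big). \tag{16}$$

### Step 6. Gluing

Write $N=n_1+\dots+n_M$ with $1\le n_\alpha\le(\rho R)^{-2}$ and $M$ minimal. Then $M-1\le2N(\rho R)^2$. Cut $(0,L)$ into consecutive intervals of lengths $n_\alpha/\rho$. In each, place the normalized state just constructed, leaving the last stretch of length $R$ empty.

Take the product of these states and symmetrize it. Different assignments of particles to intervals have disjoint supports, so symmetrizing does not change the Rayleigh quotient.

It remains to bound the interaction between different intervals. Their contribution to the pair density vanishes for $s\le R$. For $s>R$, a pair at positions $x$ and $x+s$ must straddle one of the $M-1$ cuts. By (13), the contribution is then at most
$$C\rho^2(M-1)s\le C\rho^2(M-1)s^2/R\le CN\rho^3s^2 .$$
This interaction is therefore at most $CN\rho^3\tau(R)$. Summing (16) over the intervals gives
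$$E^{\rm Dir}\le Ne_F(1+2\rho a)+CM\rho^2+CN\rho^3\Big(\frac{a^2}R+\tau(R)\Big).$$
Since $M\le1+2N(\rho R)^2$, this is (3). Theorem 1 is proved. ∎
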